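\documentclass[12pt]{amsproc}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\begin{document}
\title[Coprime commutators]{Coprime commutators and the Fitting subgroup of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} Shumyatsky proved that a finite group is soluble of Fitting height at most $k$ exactly when its $\delta_k^*$-commutators are trivial. We give a shorter proof, which uses no towers. It retains Thompson's list of minimal simple groups but needs just one property of these groups. We also simplify the proof of his theorem on coprime commutators in the alternating groups.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite group. We write $|x|$ for the order of $x\in G$ and put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Starting from the elements of $G$ and forming commutators $k$ times over, one arrives at the values of the derived word $\delta_k$. These are all trivial exactly when $G$ is soluble of derived length at most $k$.

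In \cite{shu} Shumyatsky introduced a version of this construction in which only elements of coprime orders are commuted. Put $Y_0(G)=G$. For $k\geq1$, the $\delta_k^*$-commutators of $G$ are the elements
\[
[a,b],\quad\text{where } a,b\in Y_{k-1}(G)\text{ and }(|a|,|b|)=1,
\]
and $Y_k=Y_k(G)$ is the set of their powers. The subgroup generated by $Y_k$ is denoted by $\delta_k^*(G)$. The main result of \cite{shu} is that $\delta_k^*(G)=1$ if and only if $G$ is soluble of Fitting height at most $k$. It comes with a stronger test for solubility: if $Y_k$ consists of $\pi$-elements and $|\pi|\leq2$, then $G$ is soluble and $\delta_k^*(G)$ is a $\pi$-group.

Both statements are proved in Section 2. For soluble groups, the original proofs use the existence of towers \cite{turull}, a generation lemma for coprime actions, and a separate argument with Schur's theorem. We replace all of these by one application of the fact that the Fitting subgroup contains its centralizer. To exclude insoluble groups we rely, as \cite{shu} does, on Thompson's classification of minimal simple groups; we have not been able to remove it. However, a single induction now serves for all these groups and all primes. Section 3, which is independent of Section 2, treats the other theorem of \cite{shu}, on the alternating groups. No result of \cite{shu} is assumed.

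\section{$\delta_k^*$-Commutators and solubility}
We first record how the sets $Y_k$ behave in subgroups and quotients.

\begin{lemma}\label{basic} Let $k\geq0$, let $H\leq G$ and let $N$ be a normal subgroup of $G$. Then $Y_{k+1}(G)\subseteq Y_k(G)$ and $Y_k(H)\subseteq Y_k(G)$, and $Y_k(G/N)$ is the image of $Y_k(G)$.
\end{lemma}
\begin{proof} Each claim follows by induction on $k$. The only point to check is that coprime pairs can be lifted. Suppose that $a,b\in Y_k(G)$ have images of coprime orders, and let $\sigma$ be the set of primes dividing the order of $aN$. The $\sigma$-part of $a$ and the $\sigma'$-part of $b$ have coprime orders and the same images as $a$ and $b$. Being powers of $a$ and $b$, they lie in $Y_k(G)$.
\end{proof}

The idea of commuting repeatedly with an element of $Y_k$ is taken from \cite[Lemma 2.3]{shu}. We combine it with two standard observations on coprime action.

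\begin{lemma}\label{iterate} Let $y\in Y_k$ normalize a subgroup $N$ with $(|y|,|N|)=1$.
\begin{enumerate}
\item If $C_N(y)=1$, then $N\subseteq Y_{k+1}$.
\item If $N\cap Y_{k+1}=1$, then $y$ centralizes $N$.
\end{enumerate}
\end{lemma}
\begin{proof} Define $f\colon N\to N$ by $f(x)=[x,y]=(y^x)^{-1}y$. For $0\leq i\leq k$ we have $y\in Y_i$, so $f$ maps $N\cap Y_i$ into $N\cap Y_{i+1}$. Hence the iterate $f^{k+1}$ maps $N$ into $N\cap Y_{k+1}$.

If $C_N(y)=1$, then $f$ is injective and therefore bijective. This gives (1). For (2) it is enough to see that $f(f(x))=1$ implies $f(x)=1$. But if $f(x)$ commutes with $y$, then $y^x=yf(x)^{-1}$ has order $|y|\,|f(x)|$, and so $f(x)=1$.
\end{proof}

The next lemma contains all that we need about soluble groups. We write $O_\pi(G)$ for the largest normal $\pi$-subgroup of $G$ and $F(G)$ for the Fitting subgroup. Recall that $C_G(F(G))\leq F(G)$ when $G$ is soluble \cite[Theorem 6.1.3]{go}.

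\begin{lemma}\label{soluble} Let $G$ be soluble, $k\geq0$ and $\pi$ a set of primes. If $Y_{k+1}$ consists of $\pi$-elements, then every $\pi$-element $y\in Y_k$ lies in $O_\pi(G)$.
\end{lemma}
\begin{proof} By Lemma \ref{basic} we may factor out $O_\pi(G)$ and assume that it is trivial. Then $F(G)$ is a $\pi'$-group, so $F(G)\cap Y_{k+1}=1$. Lemma \ref{iterate}(2) gives $y\in C_G(F(G))\leq F(G)$, whence $y=1$.
\end{proof}

A minimal simple group is a finite nonabelian simple group whose proper subgroups are soluble. By Thompson's theorem \cite[Corollary 1]{thompson}, any such group is isomorphic to $L_2(q)$ for some $q\geq4$, to $Sz(q)$ for some $q\geq8$, or to $L_3(3)$. The property of these groups that we need is read off from their classical subgroup structure.

\begin{lemma}\label{kernel} In a minimal simple group $G$, every element $x$ of prime order lies in the kernel of a Frobenius subgroup of $G$.
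\end{lemma}
\begin{proof} This is clear if $x$ has odd order and is inverted by an involution, or if $x$ is an involution in a subgroup $A_4$.

Let $G$ be $L_2(q)$ or $Sz(q)$, in characteristic $p$. The following facts cover every $x$ (see \cite[II.8]{hu} and \cite{suz}). The normalizer of a Sylow $p$-subgroup $P$ is a Frobenius group with kernel $P$. Every element of odd order prime to $p$ is inverted by an involution. If $p$ is odd, then $G$ contains $A_4$ and has one class of involutions.

Let $G=L_3(3)=SL_3(3)$, of order $2^4\cdot3^3\cdot13$. We work up to conjugacy in $GL_3(3)$ and denote by $c$ the permutation matrix of a $3$-cycle. If $|x|=2$, then $x$ is diagonal and $\langle x,c\rangle\cong A_4$. If $|x|=3$, then $x$ is $1+e_{12}$ or $c$. These are inverted, respectively, by $\mathrm{diag}(-1,1,-1)$ and by the negative of the matrix of a transposition. If $|x|=13$, then $x$ is multiplication by an element of the field of order $27$. Together with the field automorphism of order $3$ it generates a Frobenius subgroup of order $39$.
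\end{proof}

The subgroups just listed also appear in \cite{shu} and in the more detailed account by Bastos and Monetta \cite{bm}. There one finds, family by family, a chain of coprime actions leading from the involutions back to themselves, and in \cite{shu} one then looks for three different primes. An induction on all elements of prime order at once makes both steps unnecessary. It also proves \cite[Theorem 2.4]{shu} for more general sets $\pi$. The original case $|\pi|\leq2$ is included by Burnside's theorem that groups of order $p^aq^b$ are soluble \cite[Theorem 4.3.3]{go}.

\begin{theorem}\label{primes} Let $\pi$ be a set of primes such that every finite $\pi$-group is soluble. Suppose that, for some $k\geq1$, all $\delta_k^*$-commutators of the finite group $G$ are $\pi$-elements. Then $G$ is soluble, and $O_\pi(G)$ contains $\delta_k^*(G)$.
\end{theorem}
\begin{proof} Suppose that $G$ is insoluble. An insoluble section $S$ of least order is a minimal simple group, and $Y_k(S)$ consists of $\pi$-elements by Lemma \ref{basic}.

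We claim that every $Y_i(S)$ contains all elements of prime order in $S$. This is trivial for $i=0$; assume it for $i$. Let $x\in S$ have prime order. By Lemma \ref{kernel}, $x$ lies in the kernel $N$ of a Frobenius subgroup. Take $y$ of prime order in a complement. Then $y\in Y_i(S)$, and Lemma \ref{iterate}(1) gives $x\in N\subseteq Y_{i+1}(S)$, as claimed.

Taking $i=k$ we find that $S$ is a $\pi$-group, a contradiction. Thus $G$ is soluble. Since $Y_{k+1}\subseteq Y_k$, Lemma \ref{soluble} yields $Y_k\subseteq O_\pi(G)$.
\end{proof}

We can now prove the criterion \cite[Theorem 2.6]{shu}. The Fitting height of a soluble group is determined by $h(1)=0$ and $h(G)=h(G/F(G))+1$ for $G\neq1$.

\begin{theorem}\label{criterion} For a finite group $G$ and an integer $k\geq0$, the equality $\delta_k^*(G)=1$ holds if and only if $G$ is soluble and $h(G)\leq k$.
\end{theorem}
\begin{proof} We use induction on $k$, the case $k=0$ being trivial. Let $k\geq1$. By Theorem \ref{primes} we may assume that $G$ is soluble.

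If $Y_k=1$, then Lemma \ref{soluble} with $\pi=\{p\}$ shows that the $p$-part of any element of $Y_{k-1}$ lies in $O_p(G)$. This holds for every prime $p$, so $Y_{k-1}\subseteq F(G)$. Conversely, $Y_{k-1}\subseteq F(G)$ implies $Y_k=1$, because elements of coprime orders in a nilpotent group commute. Hence, by Lemma \ref{basic},
\[
\delta_k^*(G)=1\quad\Longleftrightarrow\quad\delta_{k-1}^*(G/F(G))=1.
\]
By induction the right-hand side says that $h(G/F(G))\leq k-1$, that is, $h(G)\leq k$.
\end{proof}

\section{The alternating groups}
It is conjectured in \cite{shu} that in a finite nonabelian simple group each element is a commutator of two elements of coprime orders. For $L_2(q)$ this was proved by Pellegrini and Shumyatsky \cite{ps}. The alternating groups were settled in \cite[Theorem 3.1]{shu}, in the following sharper form, and were considered again by Lucchini and Spiga \cite{ls}.

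\begin{theorem}\label{alt} If $n\geq5$ and $x\in A_n$, then $x=[y,a]$ for some $y,a\in A_n$ with $|y|$ odd and $a^4=1$.
\end{theorem}

From \cite{shu} we keep the splitting of $x$ into cycles of odd length and pairs of cycles of even length, and the use of a $4$-cycle to correct a sign. The separate computations made there are replaced by one identity, based on the familiar device of inserting points into cycles. We also supply the treatment of $3$-cycles. These need extra care, since a $3$-cycle is not a commutator in the alternating group on its support.

\begin{proof} Permutations act on the right, and cycle types include fixed points. Call a type \emph{admissible} if it is the type of $[y,a]$ for permutations $y,a$ with $|y|$ odd and $a^4=1$. Call it \emph{good} if $a$ can be chosen even, and \emph{flexible} if $a$ can be chosen of either sign. We must show that the type of $x$ is good. By working on disjoint sets we see that unions of admissible types are admissible, unions of good types are good, and the union of a flexible type with an admissible one is flexible.

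Let $y,a$ be permutations of a set $\Omega$ with $a^4=1$, and let $\alpha_1,\dots,\alpha_r$ be a list of points of $\Omega$, repetitions allowed. Adjoin new points $u_1,v_1,\dots,u_r,v_r$ and let $b$ be any permutation of them sending each $u_s$ to $v_s$. For $z=y(\alpha_1,u_1)\cdots(\alpha_r,u_r)$, expanding $z^{-1}z^{ab}$ gives
\[
[z,ab]=(\alpha_r,u_r)\cdots(\alpha_1,u_1)\,[y,a]\,(\alpha_1^a,v_1)\cdots(\alpha_r^a,v_r).
\]
If a permutation fixes $u$, then multiplying it on either side by $(\alpha,u)$ inserts $u$ into the cycle through $\alpha$. So each entry $\alpha$ of the list adds one point to the cycle of $y$ through $\alpha$. In the commutator it adds one point to the cycle through $\alpha$ and one to the cycle through $\alpha^a$.

We may take $b=(u_1,v_1)\cdots(u_r,v_r)$. If $r\geq2$, we may also replace the first two factors by $(u_1,v_1,u_2,v_2)$, which changes the sign. In both cases $(ab)^4=1$. Thus the type of $[z,ab]$ is flexible whenever $|z|$ is odd and $r\geq2$.

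In the table, $\Omega$ is the set of points shown in the first column, and $a=(1,2)$ except in the first row, where $a=1$. We take $m\geq1$, $i\geq1$ and $j\geq2$. The list $L$ contains the point $3$ once, the point $2$ with multiplicity $i-1$, and the point $4$ with multiplicity $j-2$. The fifth row is used when $i+j$ is odd and the sixth when it is even. The column headed $z$ gives the lengths of the nontrivial cycles of $z$, which are all odd.
{\small
\[
\begin{array}{c|c|c|c|c}
y&[y,a]&\text{list}&z&\text{type of }[z,ab]\\ \hline
(1)&(1)&1\ (2m\text{ times})&2m+1&(4m+1)\\
(1,2,3)&(1,2,3)&1\ (2m\text{ times})&2m+3&(4m+3)\\
(1)(2)&(1)(2)&1,1&3&(3,3)\\
(1,3,2,4,5)&(1,2)(3,4)(5)&1,5&7&(2,3,4)\\
(1,3,2,4)&(1,2)(3,4)&L&i+j+2&(2i,2j)\\
(1,3)(2,4)&(1,2)(3,4)&L&3,\ i+j-1&(2i,2j)
\end{array}
\]}%
All these types are therefore flexible, except possibly $(2,4)$. There $r=1$ and $ab$ is even, so $(2,4)$ is good. Clearly $(1,1)$ is flexible and $(1)$ is good, while the pair $y,a$ of the second row shows that $(3)$ is admissible. Finally, $(2,2)$ and $(2,2,3)$ are good, being the types of
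\[
[(1,2,3),\,(1,2)(3,4)]\quad\text{and}\quad[(1,3,2,4,5,6,7),\,(1,2)(5,6)].
\]

The type of any even permutation splits into blocks, each a single odd length or a pair of even lengths. Every block is admissible, and every block other than $(3)$ is good. If some of the cycles of $x$ form a flexible type, then the others form an even permutation, whose type is admissible, and we are done. We are also done if $x$ has no $3$-cycle.

In the remaining case $x$ has exactly one $3$-cycle, at most one fixed point and no other cycle of odd length. As $n\geq5$, there is a block of two even lengths. It must be $(2,2)$, since $(2,3,4)$ is flexible and so is $(2i,2j)$ for $i+j\geq4$. Joining it to $(3)$ gives the good type $(2,2,3)$, and all other blocks are good.
\end{proof}

\begin{thebibliography}{9}
\bibitem{bm} R. Bastos and C. Monetta, Coprime commutators in finite groups, arXiv:1811.10025.

\bibitem{go} D. Gorenstein, {\it Finite Groups}, 2nd ed., Chelsea, New York, 1980.

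\bibitem{hu} B. Huppert, {\it Endliche Gruppen I}, Springer-Verlag, Berlin, 1967.

\bibitem{ls} A. Lucchini and P. Spiga, Commutators between coprime order elements in non-abelian simple groups, arXiv:2504.02330.

\bibitem{ps} M. A. Pellegrini and P. Shumyatsky, Coprime commutators in $\mathrm{PSL}(2,q)$, arXiv:1209.6377.

\bibitem{shu} P. Shumyatsky, Commutators of elements of coprime orders in finite groups, Forum Math., {\bf 27} (2015), 575--583. Statement numbers refer to arXiv:1208.3177.

\bibitem{suz} M. Suzuki, On a class of doubly transitive groups, Ann. of Math. (2), {\bf 75} (1962), 105--145.

\bibitem{thompson} J. G. Thompson, Nonsolvable finite groups all of whose local subgroups are solvable, Bull. Amer. Math. Soc., {\bf 74} (1968), 383--437.

\bibitem{turull} A. Turull, Fitting height of groups and of fixed points, J. Algebra, {\bf 86} (1984), 555--566.
\end{thebibliography}
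\end{document}
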